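\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title[The V\'azquez maximum principle for systems]{The V\'azquez maximum principle for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the order-preserving absorption terms $f$ for which non-negative solutions of $\Delta u_i\le f_i(u_1,\dots,u_m)$ obey the strong maximum principle. The necessary and sufficient condition is the divergence of a line integral along all monotone curves issuing from the origin. For a single equation it is the condition of V\'azquez. No growth, convexity or variational structure is assumed, and the principle extends to divergence form operators with measurable coefficients. For Hamiltonian and, more generally, cyclic systems we turn the condition into explicit tests for dead cores.
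\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

A reactant that diffuses into a porous catalyst may be consumed before it reaches the whole medium. The region it fails to reach is called a dead core. Whether such a region can form depends on the strength of the reaction at low concentrations. When several substances are present and each one promotes the consumption of the others, the concentrations $u=(u_1,\dots,u_m)\ge0$ satisfy
\begin{equation}\label{system}
\Delta u_i\le f_i(u_1,\dots,u_m)\quad\text{in }\Omega\subset\R^n,\qquad i=1,\dots,m.
\end{equation}
Here each $f_i$ is continuous, vanishes at the origin and is non-decreasing in every variable. The inequality accounts for possible sources.

For one equation there is a complete answer. V\'azquez \cite{V84} proved that a non-negative solution of $\Delta u\le f(u)$ is either positive or identically zero whenever
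\begin{equation}\label{scalar}
\int_{0^+}\frac{ds}{\sqrt{sf(s)}}=\infty,
\end{equation}
and this condition is also necessary (see B\'enilan, Brezis and Crandall \cite{BBC75}). The theorem has been carried over to quasilinear inequalities \cite{PS07,FMQ09} and to operators with unbounded coefficients \cite{SS21}. A quantitative form is the Harnack inequality of Julin \cite{J15}.

Our purpose is to find the condition that replaces \eqref{scalar} for systems. The results we know of concern particular structures. Moreira dos Santos, Nornberg and Soave \cite{MNS21} prove unique continuation for some systems under a superlinearity assumption. Smyrnelis \cite{S21} treats vector valued minimizers by comparing their modulus with the solution of a scalar problem. Tavares, Verzini and Yu \cite{TVY26} show that sublinear competitive couplings produce dead cores for individual components. One can also add the inequalities in \eqref{system} and apply \eqref{scalar} to $\sum_if_i(s,\dots,s)$, but this loses the coupling. For
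\begin{equation}\label{model}
\Delta u=v^p,\qquad \Delta v=u^{1/p}|\log u|^\sigma,\qquad\sigma\ge0,
\end{equation}
it gives nothing if $p\ne1$, and it requires $\sigma\le2$ if $p=1$. As we shall see, the correct range is $\sigma\le2+2/p$. To our knowledge, no necessary and sufficient condition was available for general nonlinearities, even for $\Delta u=g_1(v)$, $\Delta v=g_2(u)$.

There are two obstacles. First, \eqref{system} is not cooperative, so one cannot slide a radial barrier under the solution as in the scalar proof. Second, the components may evolve on unrelated length scales. One of them may double many times while another barely moves, and which one is the fastest may change infinitely often as $u\to0$.

We show that, in spite of this, the problem is one-dimensional. Every solution of \eqref{system} that vanishes at a point vanishes identically if and only if
\begin{equation}\label{condition}
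\sum_{i=1}^m\int_0^1\frac{z_i'(s)\,ds}{\sqrt{z_i(s)f_i(z(s))}}=\infty
\end{equation}
for every non-constant, componentwise non-decreasing Lipschitz curve $z$ with $z(0)=0$. Equivalently, the problem $U''=f(U)$, $U(0)=U'(0)=0$ has only the zero solution. The principle remains valid when the Laplacian is replaced, in all the equations, by a divergence form operator with bounded measurable coefficients.

The proof uses energy estimates instead of barriers. From a solution of $U''=f(U)$ that stays small for a long time $T$, we build a cut-off function $\eta$ on the space of values of $u$. We then prove that a weighted Dirichlet integral of $\eta(u)$ is at most $C/T^2$. Lowering the energy by averaging many cut-off functions is a classical device from capacity theory, and our estimate may be viewed as a vector counterpart of Moser's bound for $\nabla\log u$ in \cite{M61}. The new ingredient is a stopping time decomposition that freezes the components one at a time, always starting with the slowest. It has only $m$ generations, so the constants do not depend on the number of scales involved.

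Section \ref{s2} contains a weighted Caccioppoli inequality at a common zero of several supersolutions (Lemma \ref{caccioppoli}). The cut-off function is built in Section \ref{s3} (Proposition \ref{cutoff}). In Section \ref{s4} we combine the two into an estimate along rays (Theorem \ref{rays}) and deduce the main result (Theorem \ref{main}). Section \ref{s5} gives a series test and an integral test for cyclic systems (Theorem \ref{series} and Corollary \ref{integral}). The facts we need about the ordinary differential system are collected in Appendix \ref{appendix}.

\section{Supersolutions and a weighted energy inequality}\label{s2}

We write $\R^m_+:=[0,\infty)^m$ and $\one:=(1,\dots,1)$. Inequalities between vectors are componentwise. In all that follows, $f:\R^m_+\to\R^m_+$ is continuous and
\begin{equation}\label{monotone}
f(0)=0,\qquad f(y)\le f(z)\quad\text{whenever }y\le z.
\end{equation}
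We set $L:=\operatorname{div}(A(x)\nabla\,\cdot)$, where $A$ is symmetric and measurable, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. We also write $|\xi|_A^2:=A\xi\cdot\xi$. A constant is called universal if it depends only on $n$, $m$, $\lambda$ and $\Lambda$.

\begin{definition}
A map $u\in C(\Omega;\R^m_+)\cap H^1_{\mathrm{loc}}(\Omega;\R^m)$ is a supersolution in $\Omega$ if
\begin{equation}\label{Lsystem}
Lu_i\le f_i(u),\qquad i=1,\dots,m,
\end{equation}
in the weak sense, that is, $-\int A\nabla u_i\cdot\nabla\varphi\le\int f_i(u)\varphi$ for all $0\le\varphi\in C_c^\infty(\Omega)$.
\end{definition}

In this section $n\ge3$, and $X:=H^1(B_1)\cap C(\overline B_1)$. Integrals are over $B_1$ unless otherwise indicated.

\subsection{The weight}
Let $G$ be the Green function of $L$ in $B_1$ with pole at the origin; see \cite{LSW63} and \cite[Theorem 1.1]{GW82}. It satisfies $\int A\nabla G\cdot\nabla\varphi=\varphi(0)$ for $\varphi\in C_c^\infty(B_1)$. Away from the origin it is of class $H^1$ and continuous up to $\partial B_1$, where it vanishes. Moreover,
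\begin{equation}\label{green}
0\le G\le C|x|^{2-n}\ \text{ in }B_1,\qquad G\ge c|x|^{2-n}\ \text{ in }B_{1/2},
\end{equation}
with universal constants.

For $t>0$, the truncation $G_t:=\min\{G,t\}\in H^1_0(B_1)$ satisfies $LG_t\le0$, with equality outside the compact set $\{G=t\}$. Thus $\mu_t:=-LG_t$ is a non-negative measure carried by that set, and
\begin{equation}\label{mu}
\int A\nabla G_t\cdot\nabla\psi=\int\psi\,d\mu_t,\qquad\psi\in H^1_0(B_1)\cap C(B_1).
\end{equation}
Taking $\psi\in C_c^\infty(B_1)$ equal to $1$ near $\{G\ge t\}$, we see that $\mu_t$ has mass one.

Set
$$
\gamma:=\frac{n-1}{n-2},\qquad H(s):=(1+s)^\gamma-1-\gamma s,\qquad h:=H(G),
$$
and
$$
h_t:=H(G_t),\qquad k_t:=H''(G_t)|\nabla G_t|_A^2 .
$$
For $\ell=0,1,2$, the derivative $H^{(\ell)}(s)$ is comparable to $s^{2-\ell}(1+s)^{\gamma-2}$. Hence
\begin{equation}\label{hbounds}
h\le C|x|^{1-n}\ \text{ in }B_1,\qquad h\ge c|x|^{1-n}\ \text{ in }B_{1/2},
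\end{equation}
and, for a universal constant $C_1$,
\begin{equation}\label{hgradient}
|\nabla h_t|_A^2\le C_1h_tk_t .
\end{equation}
For $Y\in X$, formula \eqref{mu} with $\psi=YH'(G_t)$ gives
\begin{equation}\label{parts}
\int A\nabla Y\cdot\nabla h_t=H'(t)\int Y\,d\mu_t-\int Yk_t .
\end{equation}
The next lemma allows us to discard the contribution of the pole.

\begin{lemma}\label{pole}
If $v\in X$ is non-negative, $v(0)=0$ and $Lv\le M$ for a constant $M\ge0$, then $H'(t)\int v\,d\mu_t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $s>t$, the function $G_s-G_t\ge0$ is supported in $\{G\ge t\}$. Using it as a test function, and recalling \eqref{mu} and \eqref{green}, we get
$$
\int v\,d\mu_t-\int v\,d\mu_s\le M\int_{\{G>t\}}G\le CMt^{-\frac2{n-2}}.
$$
As $s\to\infty$, the support of $\mu_s$ shrinks to the origin, so $\int v\,d\mu_s\to v(0)=0$. The result follows because $H'(t)\le Ct^{\frac1{n-2}}$ for $t\ge1$.
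\end{proof}

\subsection{A Caccioppoli inequality}
The point of the following estimate is that its right-hand side involves only the region where all the functions $v_j$ are small.

\begin{lemma}\label{caccioppoli}
Let $1\le d\le m$. Let $v_1,\dots,v_d\in X$ be non-negative, with $v_j(0)=0$ and $Lv_j\le g_j$, where $0\le g_j\in L^\infty(B_1)$. Let $\eta\in X$ satisfy $0\le\eta\le1$ and $\eta=1$ near the origin. Then
$$
\int_{\{\max_jv_j\le\frac1{4m}\}}h\,\eta^2\sum_j|\nabla v_j|^2\le
C\int_{\{\max_jv_j\le1\}}h\Big(|\nabla\eta|^2+1_{\{\eta>0\}}\sum_jg_j\Big),
$$
where $C$ is universal.
\end{lemma}

\begin{proof}
Define
$$
w:=\Big(\frac12-\sum_j(1-e^{-v_j})\Big)_+,\qquad\zeta:=\eta(2-\eta),\qquad Y:=\frac14-\zeta^2w^2\ge0.
$$
We have $\max_jv_j<1$ on $\{w>0\}$, and $w\ge\frac14$ on $\{\max_jv_j\le\frac1{4m}\}$. Also $\eta\le\zeta\le1$ and $\{\zeta>0\}=\{\eta>0\}$. Since $(1-\eta)^2=1-\zeta\le4Y$,
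\begin{equation}\label{zeta}
|\nabla\zeta|_A^2\le16\,Y|\nabla\eta|_A^2 .
\end{equation}

Test the inequality for $v_j$ with $\psi_j:=e^{-v_j}w\zeta^2h_t\in H^1_0(B_1)$ and sum over $j$. As $\sum_j\nabla e^{-v_j}=\nabla w$ on $\{w>0\}$, we obtain
\begin{equation}\label{tested}
\int\sum_j\psi_j|\nabla v_j|_A^2+\int A\nabla w\cdot\nabla(w\zeta^2h_t)\le\int\sum_jg_j\psi_j .
\end{equation}
The second integrand equals
$$
h_t|\nabla(\zeta w)|_A^2-h_tw^2|\nabla\zeta|_A^2-\frac12A\nabla Y\cdot\nabla h_t-w^2\zeta\,A\nabla\zeta\cdot\nabla h_t .
$$
By \eqref{zeta}, \eqref{hgradient} and $w\le\frac12$,
$$
|w^2\zeta\,A\nabla\zeta\cdot\nabla h_t|\le1_{\{w>0\}}|\nabla\eta|_A\sqrt{C_1Yh_tk_t}
\le\frac12Yk_t+\frac{C_1}2\,1_{\{w>0\}}h_t|\nabla\eta|_A^2 .
$$
When we integrate and use \eqref{parts}, the terms containing $Yk_t$ cancel. Therefore
$$
\int A\nabla w\cdot\nabla(w\zeta^2h_t)\ge-C\int_{\{w>0\}}h|\nabla\eta|^2-\frac12H'(t)\int Y\,d\mu_t .
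$$
Near the origin $\zeta=1$, so that $Y\le\frac12-w\le\sum_jv_j$ there. By Lemma \ref{pole}, the last term tends to zero as $t\to\infty$. We conclude by monotone convergence in \eqref{tested}.
\end{proof}

\section{A cut-off function adapted to the system}\label{s3}

In this section we fix $T>0$ and a solution $U\in C^2([0,T];\R^m_+)$ of
\begin{equation}\label{positiveode}
U''=f(U),\qquad U'(0)=0,\qquad U_i(0)>0\quad\text{for all }i.
\end{equation}
Each $U_i$ is convex and non-decreasing. All the constants below depend only on $m$.

\subsection{Time scales}
For $r\in[0,T)$, let $a_i(r)$ be the largest integer power of $2$ that does not exceed $U_i(r)$. The vector $a(r)$ is non-decreasing in $r$ and takes finitely many values. The level sets of $a_i$ form a partition $\mathcal P_i$ of $[0,T)$ into intervals of the form $[\alpha,\beta)$. For $I\in\mathcal P_i$, we denote by $a_I$ the value of $a_i$ on $I$.

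\begin{lemma}\label{goodtimes}
There is a measurable set $\Gamma\subset[0,T)$ with $|\Gamma|\ge T/2$ such that
\begin{equation}\label{good}
f_i(a(r))\sum_{I\in\mathcal P_i,\ a_I\ge a_i(r)}\frac{|I|^2}{a_I}\le16m^2\qquad\text{for all }r\in\Gamma\text{ and all }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa:=\frac1{4m}$. For $I=[\alpha,\beta)\in\mathcal P_i$, set $\beta_I:=\beta-\kappa|I|$. On $\overline I$ we have $a_I\le U_i\le2a_I$, so convexity gives $U_i'(\beta_I)\le a_I/(\kappa|I|)$. Thus the function
$$
K_i(r):=\sum_{I\in\mathcal P_i,\ \beta_I\ge r}\frac{|I|^2}{a_I}
$$
satisfies
$$
\int_0^Tf_i(U)K_i\,dr=\sum_{I\in\mathcal P_i}\frac{|I|^2}{a_I}U_i'(\beta_I)\le\frac T\kappa .
$$
For each $i$, remove from $[0,T)$ the set $\{f_i(U)K_i>\kappa^{-2}\}$ and the final portions $I\cap(\beta_I,T)$ of all the intervals $I\in\mathcal P_i$. The measure removed is at most $2m\kappa T=T/2$. Let $\Gamma$ be what remains. For $r\in\Gamma$, the sum in \eqref{good} is exactly $K_i(r)$, and $f_i(a(r))\le f_i(U(r))$.
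\end{proof}

\subsection{Freezing the slowest component}
We construct a finite tree of \emph{cells}. A cell of depth $d\in\{0,\dots,m\}$ is an interval $J=[\alpha,\beta)\subset[0,T)$ with
$$
\rho(J):=|J\cap\Gamma|>0,
$$
together with a set $S(J)$ of $d$ \emph{frozen} indices. For $j\in S(J)$, the function $a_j$ is constant on $J$, and we call its value $a_j(J)$. Cells of different depths are regarded as distinct even if their intervals coincide.

The root is $J_0:=[0,T)$, with $S(J_0)=\emptyset$. A cell $P$ of depth $d<m$ is subdivided as follows. Start at $r=\inf P$. For each $i\notin S(P)$, consider the interval of $\mathcal P_i$ that contains $r$. Choose an index $i$ for which the right endpoint $r'$ of this interval is largest, and put
$$
J:=[r,r')\cap P,\qquad i(J):=i,\qquad S(J):=S(P)\cup\{i\}.
$$
Repeat from $r'$ until $P$ is exhausted. The intervals so obtained that satisfy $\rho(J)>0$ are the children of $P$.

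Cells of the same depth are disjoint, and $\rho(P)=\sum\rho(J)$, the sum being over the children of $P$. By the choice of $r'$, if $J_1,J_2,\dots$ are the children of $P$ from left to right, then
\begin{equation}\label{doubling}
a_j(\inf J_{k+1})\ge2a_j(\inf J_k)\qquad\text{for every }j\notin S(P).
\end{equation}

Next we attach to each cell a smooth function $\eta_J:\R^m\to[0,1]$. Fix a smooth $\omega:\R\to[0,1]$ with $\omega=1$ on $(-\infty,\frac12]$ and $\omega=0$ on $[1,\infty)$. Let
$$
\theta_d:=(4m)^{d-m},\qquad d=0,\dots,m,
$$
and fix an integer $N=N(m)$ with $2^{-N}\le\theta_0/2$. For cells of depth $m$ we set $\eta_J:=1$. If $P$ has depth $d<m$, we define for each of its children $J$
$$
\omega_J(y):=\omega\Big(\frac{y_{i(J)}}{\theta_d\,a_{i(J)}(J)}\Big),\qquad\chi_J:=\omega_J\,\eta_J,
$$
and we average:
\begin{equation}\label{average}
\eta_P:=\sum_{J\text{ child of }P}\frac{\rho(J)}{\rho(P)}\,\chi_J .
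\end{equation}

\begin{lemma}\label{elementary}
Let $P$ be a cell and $y\in\R^m_+$.
\begin{enumerate}
\item[(a)] If $y_j\le2^{-N}a_j(\inf P)$ for all $j\notin S(P)$, then $\eta_P(y)=1$.
\item[(b)] If $\eta_P(y)>0$, then there is $r\in P\cap\Gamma$ such that $y_j\le a_j(r)$ for all $j\notin S(P)$.
\item[(c)] At most $N+1$ children $J$ of $P$ satisfy $\nabla\chi_J(y)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For depth $m$ there is nothing to prove, since $P\cap\Gamma\neq\emptyset$. Assume that (a) and (b) hold for the children $J$ of $P$. By the definition of $\omega_J$, the following then hold:
\begin{itemize}
\item if $y_j\le2^{-N}a_j(\inf J)$ for all $j\notin S(P)$, then $\chi_J(y)=1$;
\item if $\chi_J(y)>0$, then there is $r\in J\cap\Gamma$ with $y_j\le a_j(r)$ for all $j\notin S(P)$.
\end{itemize}
These facts and \eqref{average} give (a) and (b) for $P$.

For (c), let $J_k$ be the leftmost child with $\chi_{J_k}(y)>0$, if there is one. If $\ell\ge k+1+N$, then \eqref{doubling} gives
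$$
y_j\le a_j(\inf J_{k+1})\le2^{-N}a_j(\inf J_\ell),\qquad j\notin S(P),
$$
so $\chi_{J_\ell}(y)=1$. Hence at most $N+1$ of the numbers $\chi_J(y)$ lie in $(0,1)$. The other functions $\chi_J$ have an extremum at $y$.
\end{proof}

We say that a cell $J\ne J_0$ is \emph{active} at $y\in\R^m_+$ if $\eta_J(y)>0$ and $y_j\le a_j(J)$ for all $j\in S(J)$. Our cut-off function is
$$
\eta:=\eta_{J_0}.
$$

\begin{proposition}\label{cutoff}
One has $\eta=1$ near the origin in $\R^m_+$, and $\eta(y)=0$ unless $y\le U(T)$. Moreover, for every $y\in\R^m_+$,
\begin{equation}\label{packing}
\sum_{J\text{ active at }y}\rho(J)^2\sum_{j\in S(J)}\frac{f_j(y)}{a_j(J)}\le C
\end{equation}
and
\begin{equation}\label{slope}
\sqrt{y_if_i(y)}\,|\partial_i\eta(y)|\le\frac CT,\qquad i=1,\dots,m,
\end{equation}
where $C$ depends only on $m$.
\end{proposition}

\begin{proof}
The first two assertions follow from (a) and (b) of Lemma \ref{elementary}.

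Fix $y$. Let $\mathcal I_j$ be the family of those $I\in\mathcal P_j$ that contain a cell $J$, active at $y$, with $j\in S(J)$. We claim that
\begin{equation}\label{activesum}
f_j(y)\sum_{I\in\mathcal I_j}\frac{|I|^2}{a_I}\le16m^2 .
\end{equation}
We may assume that some cell is active. By (b), every active cell contains a point $r\in\Gamma$ with $y\le a(r)$. Among all $r\in\Gamma$ with $y\le a(r)$, choose $r_*$ for which $a(r_*)$ is smallest. This is possible because the values of $a$ are finitely many and totally ordered. Then $f_j(y)\le f_j(a(r_*))$, and $a_I\ge a_j(r_*)$ for all $I\in\mathcal I_j$. Hence \eqref{activesum} follows from \eqref{good}.

Since cells of equal depth are disjoint, the cells $J\neq J_0$ contained in an interval $I$ satisfy
\begin{equation}\label{lengths}
\sum\rho(J)\le m|I|,\qquad\sum\rho(J)^2\le m|I|^2 .
\end{equation}
A cell with $j\in S(J)$ lies in one interval $I\in\mathcal P_j$, and $a_j(J)=a_I$. Thus \eqref{activesum} and \eqref{lengths} give \eqref{packing}.

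To prove \eqref{slope}, differentiate \eqref{average}:
$$
\rho(P)|\partial_i\eta_P|\le\sum_{J\text{ child of }P}\rho(J)\big(\omega_J|\partial_i\eta_J|+\eta_J|\partial_i\omega_J|\big).
$$
Iterating from the root, we find
$$
|\Gamma|\,|\partial_i\eta(y)|\le C\sum_J\frac{\rho(J)}{a_i(J)}.
$$
Here the sum is over the cells with $i(J)=i$ such that, at $y$, none of $\eta_J$, $\partial_i\omega_J$ and $\omega_{J'}$ vanishes, where $J'\ne J_0$ runs over the ancestors of $J$. Each such cell is active at $y$, and satisfies $2^{-N}a_i(J)\le y_i\le a_i(J)$. Hence these cells lie in at most $N+1$ intervals $I\in\mathcal I_i$, all with $a_I\ge y_i$. Summing over these intervals and using \eqref{lengths} and \eqref{activesum}, we get
$$
|\Gamma|\sqrt{y_if_i(y)}\,|\partial_i\eta(y)|\le C\sum_I\Big(\frac{f_i(y)|I|^2}{a_I}\Big)^{1/2}\le C.
$$
Since $|\Gamma|\ge T/2$, this is \eqref{slope}.
\end{proof}

\section{The strong maximum principle}\label{s4}

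We first prove a quantitative estimate, which needs no hypothesis on $f$ beyond \eqref{monotone}. It takes the place of the comparison principle: along most rays issuing from one of its zeros, a supersolution stays below any one-dimensional solution that has been allowed to run for a long time.

\begin{theorem}\label{rays}
Let $n\ge3$, and let $u$ be a supersolution of \eqref{Lsystem} in a neighborhood of $\overline B_1$, with $u(0)=0$. If $U$ solves \eqref{positiveode} on $[0,T]$, then
$$
\mathcal H^{n-1}\Big(\big\{e\in\partial B_1:\ u(se)\not\le U(T)\text{ for some }s\in(0,\tfrac12)\big\}\Big)\le\frac C{T^2},
$$
where $C$ is universal.
\end{theorem}

\begin{proof}
We use the cells built from $U$ in Section \ref{s3}. For a cell $J$ of depth $d$, set
$$
D_J:=\{x\in B_1:\ u_j(x)\le\theta_d\,a_j(J)\text{ for all }j\in S(J)\},\qquad
E(J):=\int_{D_J}h\,|\nabla(\eta_J\circ u)|^2 .
$$
For $J\neq J_0$, set also
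$$
Q(J):=\int_{\{x\in B_1:\ J\text{ is active at }u(x)\}}h\sum_{j\in S(J)}\frac{f_j(u)}{a_j(J)} .
$$
Note that $D_{J_0}=B_1$, and that $E(J)=0$ for cells of depth $m$.

Let $P$ have depth $d<m$, let $J$ be one of its children, and put
$$
v_j:=\frac{u_j}{\theta_{d+1}a_j(J)},\qquad j\in S(J).
$$
Then $D_J=\{\max_jv_j\le1\}$. Inside $D_P$, the gradient of $\chi_J\circ u$ vanishes unless $u_{i(J)}\le\theta_d\,a_{i(J)}(J)$. In that case $\max_jv_j\le\theta_d/\theta_{d+1}=\frac1{4m}$. Consequently,
$$
\int_{D_P}h|\nabla(\chi_J\circ u)|^2\le
2E(J)+C\int_{\{\max_jv_j\le\frac1{4m}\}}h\,\eta_J(u)^2|\nabla v_{i(J)}|^2 .
$$
By Lemma \ref{elementary}(a) and the continuity of $u$, the function $\eta_J\circ u$ equals $1$ near the origin. So Lemma \ref{caccioppoli} applies, with $g_j=f_j(u)/(\theta_{d+1}a_j(J))$. On $D_J\cap\{\eta_J\circ u>0\}$ the cell $J$ is active at $u(x)$, and we obtain
$$
\int_{D_P}h|\nabla(\chi_J\circ u)|^2\le C\big(E(J)+Q(J)\big).
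$$

By \eqref{average}, Lemma \ref{elementary}(c) and the Cauchy--Schwarz inequality,
$$
\rho(P)^2|\nabla(\eta_P\circ u)|^2\le(N+1)\sum_{J\text{ child of }P}\rho(J)^2|\nabla(\chi_J\circ u)|^2 .
$$
Hence
$$
\rho(P)^2E(P)\le C\sum_{J\text{ child of }P}\rho(J)^2\big(E(J)+Q(J)\big).
$$
We iterate this inequality over the $m$ generations, and then use \eqref{packing} and \eqref{hbounds}:
\begin{equation}\label{energy}
\frac{T^2}4\int_{B_1}h|\nabla(\eta\circ u)|^2\le C\sum_{J\ne J_0}\rho(J)^2Q(J)\le C\int_{B_1}h\le C .
\end{equation}

For almost every direction $e$, the function $s\mapsto\eta(u(se))$ is absolutely continuous on $[0,\frac12]$, and it equals $1$ near $s=0$. If $u(se)\not\le U(T)$ for some $s<\frac12$, this function vanishes at that point, and therefore
$$
\int_0^{1/2}|\nabla(\eta\circ u)(se)|^2\,ds\ge2 .
$$
Since $h\ge c|x|^{1-n}$ in $B_{1/2}$, the theorem follows by writing \eqref{energy} in polar coordinates.
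\end{proof}

We can now prove the main result. In \eqref{condition}, the $i$-th integrand is understood to be $0$ where $z_i'=0$, and $+\infty$ where $z_i'>0$ and the denominator vanishes.

\begin{theorem}\label{main}
Let $f:\R^m_+\to\R^m_+$ be continuous and satisfy \eqref{monotone}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{condition} holds for every non-constant, non-decreasing Lipschitz curve $z:[0,1]\to\R^m_+$ with $z(0)=0$.
\item[(ii)] For every $T>0$, the only solution $U\in C^2([0,T];\R^m_+)$ of $U''=f(U)$, $U(0)=U'(0)=0$ is $U\equiv0$.
\item[(iii)] For every $n\ge1$, every operator $L$ as in Section \ref{s2} and every connected open set $\Omega\subset\R^n$, a supersolution of \eqref{Lsystem} in $\Omega$ with $u(x_0)=0$ at some $x_0\in\Omega$ is identically zero.
\item[(iv)] For some $n\ge1$, the system $\Delta u=f(u)$ has no dead-core solutions. That is, a non-negative classical solution in a connected open subset of $\R^n$ that vanishes on a ball is identically zero.
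\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (iv). By Lemma \ref{profile}, each of (i) and (iv) implies (ii). It remains to deduce (iii) and (i) from (ii). Under (ii), Lemma \ref{slow} provides, for all $T,\sigma>0$, a solution of \eqref{positiveode} on $[0,T]$ with $U(T)\le\sigma\one$.

\smallskip
\emph{Proof of (iii).} By adding variables on which $u$ does not depend, and extending $A$ by an identity block, we may assume $n\ge3$. The set $\{u=0\}$ is closed in $\Omega$, so it suffices to show that it is open. Let $u(x_0)=0$ and $\overline B_R(x_0)\subset\Omega$, with $R\le1$. Since $R^2f\le f$, the map $\tilde u(x):=u(x_0+Rx)$ satisfies the hypotheses of Theorem \ref{rays} for the rescaled operator.

Suppose that $\tilde u\not\equiv0$ in $B_{1/2}$. Then there is $\sigma>0$ such that $\max_i\tilde u_i>\sigma$ on some ball contained in $B_{1/2}$. The rays that meet this ball form a set of directions of positive measure. By Theorem \ref{rays}, this measure is at most $C/T^2$ for every $T$, which is impossible.

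\smallskip
\emph{Proof of (i).} Given the curve $z$, choose $0<\sigma<\max_iz_i(1)$. For any $T>0$, let $\eta$ be the cut-off function associated with a solution satisfying $U(T)\le\sigma\one$. Then $\eta(z(0))=1$ and $\eta(z(1))=0$. If the sum in \eqref{condition} were finite, \eqref{slope} would give
$$
1\le\sum_i\int_0^1|\partial_i\eta(z)|\,z_i'\,ds\le\frac CT\sum_i\int_0^1\frac{z_i'\,ds}{\sqrt{z_if_i(z)}},
$$
which is false for large $T$.
\end{proof}

\begin{remark}
For $m=1$, statement (i) is \eqref{scalar}. For $m\ge2$, statement (iii) concerns the vector $u$. Single components of a non-trivial supersolution may vanish, as the constant map $(0,1,\dots,1)$ shows.
\end{remark}

\begin{remark}
Condition (i) does not change if each $f_i$ is multiplied by a positive constant. Hence the theorem covers the systems $d_iLu_i\le f_i(u)$ with different diffusivities $d_i>0$. It does not cover unrelated operators $L_i$, because Lemma \ref{caccioppoli} uses the same matrix $A$ in all the equations.
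\end{remark}

\section{Explicit tests for cyclic systems}\label{s5}

We now consider
\begin{equation}\label{cyclic}
Lu_i\le g_i(u_{i+1}),\qquad i=1,\dots,m,
\end{equation}
with indices taken modulo $m$, so that $f_i(y)=g_i(y_{i+1})$. Each $g_i$ is continuous and non-decreasing, with $g_i(0)=0$ and $g_i>0$ on $(0,\infty)$. The case $m=2$ is that of Hamiltonian systems with separated variables. We say that the strong maximum principle holds if the statements of Theorem \ref{main} are true. For $b\in(0,\infty)^m$, define the length
$$
\delta(b):=\min_i\sqrt{\frac{b_i}{g_i(b_{i+1})}} .
$$

\begin{theorem}\label{series}
The strong maximum principle holds for \eqref{cyclic} if and only if there is a sequence $b^k\in(0,\infty)^m$ such that
\begin{equation}\label{lacunary}
b^{k+1}\le\tfrac12\,b^k\quad\text{for all }k,\qquad\sum_k\delta(b^k)=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{lacunary}, and let $z$ be a curve as in Theorem \ref{main}(i). For large $k$ we have $z(1)\not\le b^k$. Let $s_k$ be the last time at which $z\le b^k$, and let $s_k'$ be the last time at which $z\le b^k/2$. Then $s_{k+1}\le s_k'<s_k$. For some $i$ we have $z_i(s_k)=b_i^k$, while $z_i(s_k')\le b_i^k/2$. On $[s_k',s_k]$ we also have $\sqrt{z_if_i(z)}\le b_i^k/\delta(b^k)$. Hence this interval contributes at least $\delta(b^k)/2$ to the sum in \eqref{condition}, which therefore diverges.

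Conversely, assume that no sequence satisfies \eqref{lacunary}. Then there is $\sigma>0$ such that
\begin{equation}\label{finite}
\sum_k\delta(b^k)\le1\quad\text{for all finite sequences in }(0,\sigma]^m\text{ with }b^{k+1}\le\tfrac12\,b^k.
\end{equation}
Indeed, otherwise we could concatenate finite sequences to obtain \eqref{lacunary}.

Let $M_t(y):=\max\{y,t^2f(y)\}$, the maximum being componentwise, and let $M_t^\ell$ denote the $\ell$-th iterate of $M_t$. Choose $\sigma'>0$ such that $M_2^m(\sigma'\one)\le\sigma\one$. For $y\in(0,\sigma']^m$, let $t(y)>0$ be the least $t$ with $M_t^m(y)\ge2y$. We claim that there is a vector $b$ with
\begin{equation}\label{box}
y\le b\le M^m_{t(y)}(y)\le\sigma\one,\qquad\delta(b)\ge t(y)/\sqrt2 .
\end{equation}

To see this, let $t:=\min\{t(y),2\}$. By the minimality of $t(y)$, there is an index $i$ with $M_t^m(y)_i\le2y_i$. Set $b_i:=y_i$, and define successively
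$$
b_j:=\max\Big\{y_j,\frac{t^2}2\,g_j(b_{j+1})\Big\},\qquad j=i-1,\dots,i-m+1.
$$
By induction, $b_{i-\ell}\le M_t^\ell(y)_{i-\ell}$ for $0\le\ell\le m-1$. In particular,
$$
\frac{t^2}2\,g_i(b_{i+1})\le\frac12M_t^m(y)_i\le b_i .
$$
Thus $\delta(b)\ge t/\sqrt2$ and $y\le b\le M_t^m(y)\le\sigma\one$. By \eqref{finite}, $t\le\sqrt2$. Therefore $t=t(y)$, and \eqref{box} is proved.

Now let $0<\varepsilon\le\sigma'$. Starting from $y^0:=\varepsilon\one$, define
$$
t_k:=t(y^k),\qquad y^{k+1}:=M^m_{t_k}(y^k)\ge2y^k,
$$
and stop at the first index $k_*$ with $y^{k_*}\not\le\sigma'\one$. The vectors $b^k$ given by \eqref{box} satisfy $y^k\le b^k\le y^{k+1}$, so that $b^{k+2}\ge2b^k$. Applying \eqref{finite} to the even and to the odd indices, each in reverse order, we get $\sum_{k<k_*}t_k\le2\sqrt2$.

Suppose that $U$ solves \eqref{positiveode} on $[0,4m]$, with $U(0)=\varepsilon\one$. Since $U'\ge0$ and $f(U)$ is non-decreasing,
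$$
U(r+\sqrt2\,t)\ge U(r)+t^2f(U(r))\ge M_t(U(r)).
$$
We apply this $m$ times with each $t_k$. The total time used is at most $4m$, so $U(4m)\ge y^{k_*}$. Hence $U(4m)\not\le\sigma'\one$, whatever the value of $\varepsilon$. By Lemma \ref{slow}, statement (ii) of Theorem \ref{main} fails.
\end{proof}

Under a doubling assumption on all but one of the nonlinearities, the series can be replaced by a single integral. For $s>0$, let $\tau(s)$ be the unique $t>0$ such that
\begin{equation}\label{tau}
\Phi_t(s):=t^2g_1\Big(t^2g_2\big(\cdots t^2g_m(s)\cdots\big)\Big)=s .
\end{equation}
The function $\tau$ is well defined and continuous, because $\Phi_t(s)$ is continuous and increases strictly from $0$ to $\infty$ with $t$.

\begin{corollary}\label{integral}
Assume that $g_i(2s)\le Dg_i(s)$ for all $s>0$ and $i=1,\dots,m-1$. Then the strong maximum principle holds for \eqref{cyclic} if and only if
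$$
\int_0^1\tau(s)\,\frac{ds}s=\infty .
$$
\end{corollary}

\begin{proof}
For $0<\theta\le1$ we have $\Phi_{\sqrt\theta\,t}(\theta s)\le\theta\,\Phi_t(s)$. Therefore
\begin{equation}\label{tauscaling}
\tau(\theta s)\ge\sqrt\theta\,\tau(s).
\end{equation}
For any $b\in(0,\infty)^m$ we have $\Phi_{\delta(b)}(b_1)\le b_1$, and so
$$
\delta(b)\le\tau(b_1)\le C\int_{b_1/2}^{b_1}\tau(s)\,\frac{ds}s .
$$
Thus \eqref{lacunary} forces the integral to diverge.

For the converse, define $b(s)$ by $b_m(s):=\tau(s)^2g_m(s)$ and $b_j(s):=\tau(s)^2g_j(b_{j+1}(s))$ for $j<m$. Then $b_1(s)=s$ and $\delta(b(s))=\tau(s)$. We claim that
$$
b(Ks)\ge2b(s)
$$
for a constant $K>1$ depending only on $D$ and $m$. This is clear if $\tau(Ks)^2\ge2\tau(s)^2$. Otherwise, suppose that $b_j(Ks)<2b_j(s)$ for some $j$. Using the doubling property of $g_{j-1},\dots,g_1$ in turn, we get $b_1(Ks)\le C(D,m)\,b_1(s)$. This is false for $K>C(D,m)$, and the claim follows.

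If the integral diverges, then $\sum_k\tau(K^{-k})=\infty$ by \eqref{tauscaling}. Hence $b^k:=b(K^{-k})$ satisfies \eqref{lacunary}.
\end{proof}

\begin{remark}
For the system $Lu\le v^p$, $Lv\le g(u)$, where $p>0$ and $g$ is any nonlinearity as in \eqref{cyclic}, the test reads
$$
\int_0^1\Big(\frac s{g(s)^p}\Big)^{\frac1{2p+2}}\,\frac{ds}s=\infty .
$$
For $g(s)=s^q$ it gives $pq\ge1$. If $g(s)=s^{1/p}|\log s|^\sigma$ near zero, as in \eqref{model}, it gives $\sigma\le2+2/p$.
\end{remark}

\appendix

\section{One-dimensional analysis}\label{appendix}

Here we record two elementary facts about the system $U''=f(U)$. The labels (i), (ii) and (iv) refer to Theorem \ref{main}.

\begin{lemma}\label{profile}
If (ii) fails, then so do (i) and (iv).
\end{lemma}

\begin{proof}
Let $U\not\equiv0$ solve $U''=f(U)$ on $[0,T]$, with $U(0)=U'(0)=0$. Since $f(0)=0$, its extension by zero to $(-\infty,T]$ is a solution of class $C^2$. In every dimension, $u(x):=U(x_1)$ is then a dead-core solution in $\{x_1<T\}$. Thus (iv) fails.

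Both $U$ and $f(U)$ are non-decreasing, so
$$
U_i'(r)^2=2\int_0^rf_i(U)\,U_i'\le2U_i(r)f_i(U(r)).
$$
For the curve $z(s):=U(Ts)$, the sum in \eqref{condition} is therefore at most $\sqrt2\,mT$. Thus (i) fails.
\end{proof}

\begin{lemma}\label{slow}
Assume (ii), and let $T,\sigma>0$. For all sufficiently small $\varepsilon>0$, there is a solution of \eqref{positiveode} on $[0,T]$ with $U(0)=\varepsilon\one$ and $U(T)\le\sigma\one$.
\end{lemma}

\begin{proof}
For $\varepsilon<\sigma$, Peano's theorem gives a solution $U^\varepsilon$ with $U^\varepsilon(0)=\varepsilon\one$ and $(U^\varepsilon)'(0)=0$. It is non-decreasing, and it can be continued as long as it remains bounded.

Suppose that, along a sequence $\varepsilon\to0$, the function $\max_iU_i^\varepsilon$ first reaches $\sigma$ at a time $T_\varepsilon\le T$. Extend $U^\varepsilon$ by the constant $\varepsilon\one$ for negative times, and set
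$$
V^\varepsilon(r):=U^\varepsilon(r+T_\varepsilon-T),\qquad r\in[0,T].
$$
These functions are bounded in $C^{1,1}$. They satisfy $V^\varepsilon(0)=\varepsilon\one$ and $(V^\varepsilon)'(0)=0$, and $|(V^\varepsilon)''-f(V^\varepsilon)|\le|f(\varepsilon\one)|$ almost everywhere. A subsequence converges in $C^1$ to a solution of $V''=f(V)$ with $V(0)=V'(0)=0$ and $\max_iV_i(T)=\sigma$. This contradicts (ii).
\end{proof}

\end{document}
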